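\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Lrm{\mathrm{L}}
\newcommand\Mrm{\mathrm{M}}
\newcommand\Vrm{\mathrm{V}}
\newcommand\Abb{\mathbb{A}}
\newcommand\BB{\mathbb{B}}
\newcommand\Dbb{\mathbb{D}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Ubb{\mathbb{U}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\AC{\mathsf{AC}}
\newcommand\DC{\mathsf{DC}}
\newcommand\GCH{\mathsf{GCH}}
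\newcommand\SVC{\mathsf{SVC}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Add{\mathrm{Add}}
\newcommand\dom{\operatorname{dom}}
\newcommand\cf{\operatorname{cf}}
\newcommand\rank{\operatorname{rank}}
\newcommand\forces{\Vdash}
\newcommand\rest{\upharpoonright}
\newcommand\powerset{\mathcal{P}}
\newcommand\below{\vartriangleleft}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\bv}[1]{\lVert #1 \rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Inner mantles at every limit stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams showed that the $\omega$-th inner mantle can fail to be definable and can fail to satisfy $\AC$, and conjectured the same for every limit ordinal $\gamma$. I prove both conjectures, along with a realization theorem: given any descending sequence of countable transitive models of $\ZFC$ with a common ground, its intersection is the $\gamma$-th inner mantle of a model of $\ZFC$. In particular, every countable transitive model of $\ZF$ over which $\AC$ can be forced by a set is a $\gamma$-th inner mantle, for each limit $\gamma$ up to and including its height.
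\end{abstract}

\maketitle

\section{Introduction}

A \emph{ground} of a model of $\ZFC$ is an inner model of $\ZFC$ from which it can be reached by set forcing. By a theorem of Laver \cite{laver} and Woodin \cite{woodin}, a single formula with a varying parameter defines all the grounds. So their intersection, the \emph{mantle} of Fuchs, Hamkins, and Reitz \cite{fhr}, is a definable class. Usuba \cite{usuba} proved that any set-indexed family of grounds has a common ground, and hence that the mantle satisfies $\ZFC$. The mantle can have proper grounds of its own, which invites iteration.

\begin{definition}
The \emph{inner mantles} of a model $N$ of $\ZFC$ are given by a recursion: $\Mrm^0 = N$, the model $\Mrm^{\alpha+1}$ is the mantle of $\Mrm^\alpha$, and $\Mrm^\gamma = \bigcap_{\alpha<\gamma} \Mrm^\alpha$ when $\gamma$ is a limit. Call $N$ \emph{well behaved below} a limit $\gamma \le \Ord^N$ if for each $\beta<\gamma$ the sequence $\seq{\Mrm^\alpha : \alpha \le \beta}$ is definable in $N$, is strictly decreasing, and consists of models of $\ZFC$. Here and below, definitions may use parameters.
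\end{definition}

Reitz and Williams \cite{rw} studied transfinite sequences of inner mantles in which every term satisfies $\ZFC$. Williams \cite{williams} then answered two questions from \cite{fhr} with two extensions of models of $\Vrm = \Lrm$. In one, $\Mrm^\omega$ is an inner model of $\ZF$ with no well-order of $\powerset(\omega)$. In the other, built over a model whose ordinals are all definable without parameters, $\Mrm^\omega$ is not definable. That article closes with two conjectures, that each phenomenon can occur at any limit ordinal without the sequence stabilizing earlier.

Behind these conjectures is the question of which structures can be limit inner mantles at all. The first main theorem gives a large supply of them.

\begin{maintheorem} \label{main:realize}
Let $W_0 \supseteq W_1 \supseteq \cdots$ be countable transitive models of $\ZFC$ with a common ground, and let $\gamma \le \Ord^{W_0}$ be a limit ordinal. There is a countable transitive model $N \supseteq W_0$ of $\ZFC$, with the same ordinals and well behaved below $\gamma$, so that
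\[
(\Mrm^\gamma)^N = \bigcap_{n<\omega} W_n.
\]
Moreover, $W_0$ is definable in $N$.
\end{maintheorem}

No definability is assumed of the sequence $\seq{W_n : n<\omega}$, and $\gamma$ may have any cofinality in $W_0$. Suitable choices of the sequence give the second main theorem, whose first part is the conjecture about undefinability. Its last part refers to Blass's axiom $\SVC$ of small violations of choice, which holds just in case some set forcing forces $\AC$ \cite{blass}. It is true in every symmetric extension of a model of $\ZFC$ by a set forcing, and in every model of the form $\Lrm(X)$.

\begin{maintheorem} \label{main:examples}
Let $W$ be a countable transitive model of $\ZF$ and let $\gamma \le \Ord^W$ be a limit ordinal. In each of the following, $N \supseteq W$ is a transitive model of $\ZFC$ with the same ordinals which is well behaved below $\gamma$.
\begin{enumerate}
\item If $W \models \AC$, there is $N$ in which $\Mrm^\gamma$ is not definable.
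\item If $W \models \AC$, there is $N$ in which $\Mrm^\gamma$ is definable but does not satisfy the Powerset axiom.
\item If $W \models \SVC$, there is $N$ in which $\Mrm^\gamma$ is definable and equal to $W$.
\end{enumerate}
\end{maintheorem}

For example, $\Mrm^\gamma$ can be Cohen's model with an infinite Dedekind-finite set of reals. Given a transitive model of determinacy, it can be a model of determinacy. Indeed, every rank-initial segment of every countable transitive model of $\ZF$ is a rank-initial segment of some $\Mrm^\gamma$ (Corollary~\ref{cor:local}).

Williams \cite[Section 1]{williams} observed that definable limit inner mantles satisfy $\ZF$. Part (2) shows that the definability must be asked of the whole sequence, and not only of its intersection. Here is that observation in the form I will use.

\begin{lemma} \label{lem:zf}
Suppose $\gamma$ is a limit ordinal and $\seq{\Mrm^\alpha : \alpha<\gamma}$ is a definable sequence of models of $\ZFC$. Then $\Mrm^\gamma$ is an inner model of $\ZF$.
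\end{lemma}

\begin{proof}
By reflection there are arbitrarily large $\eta$ so that, for all $\alpha<\gamma$, the definition of the mantle evaluated in $\Mrm^\alpha \cap \Vrm_\eta$ yields $\Mrm^{\alpha+1} \cap \Vrm_\eta$. For such $\eta$ and any $\alpha<\gamma$, an absolute recursion produces $\Mrm^\gamma \cap \Vrm_\eta$ from the set $\Mrm^\alpha \cap \Vrm_\eta \in \Mrm^\alpha$. Hence $\Mrm^\gamma \cap \Vrm_\eta \in \Mrm^\gamma$. So $\Mrm^\gamma$ is almost universal, besides being transitive and closed under the G\"odel operations.
\end{proof}

In the models for Main Theorem~\ref{main:realize} only the proper initial segments of the sequence are claimed to be definable, and by part (2) this cannot be improved in general. The third main theorem establishes the conjecture about $\AC$ with the entire sequence definable. It needs neither countability nor transitivity, so it gives consistency relative to $\ZFC$ alone.

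\begin{maintheorem} \label{main:choice}
Assume $\ZFC$ and let $\gamma$ be a limit ordinal. Some class forcing extension of $\Vrm$ has an inner model $N \supseteq \Vrm$ of $\ZFC$, well behaved below $\gamma$, in which $\seq{\Mrm^\alpha : \alpha \le \gamma}$ is definable and $\Mrm^\gamma$ is a model of $\ZF$ with no well-order of $\powerset(\cf\gamma)$. If $\Vrm \models \GCH$ then $N$ has the same cofinalities as $\Vrm$.
\end{maintheorem}

These questions descend from work on iterated $\HOD$ by McAloon \cite{mcaloon}, Harrington, Jech \cite{jech-trees}, and Zadro\.zny; see \cite{zadrozny}. Several of my tools are also borrowed. The coding into the continuum function is from \cite{fhr}. The spacing of the coding points, their division into residue classes modulo $\gamma$, and the comparison with a ground model product are from \cite{rw}. Coding along a partial order extends the tree codings of \cite{williams}, and the use of distributivity at limit stages goes back to \cite{jech-trees}. There are two main new ingredients. One is to keep in the inner mantles a copy of the coding generic modulo finite changes, which lets us compute the limit stages exactly. The other is a partial order built from reflection, which takes the place of the triangle coding of \cite{williams} and can be slowed down to run for any limit length of time. No theorem of \cite{rw} or \cite{williams} is assumed.

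Section~\ref{sec:coding} develops the coding and computes its effect on successor and limit stages. Section~\ref{sec:choice} proves Main Theorem~\ref{main:choice}. Section~\ref{sec:realize}, which does not depend on Section~\ref{sec:choice}, proves Main Theorems~\ref{main:realize} and~\ref{main:examples}. The last section records what remains open.

\section{Coding along a partial order} \label{sec:coding}

I begin with three standard facts. All models in them are transitive and have the same ordinals.

\begin{fact}[Intermediate model theorem; \cite{grigorieff}, {\cite[Chapter 15]{jech}}] \label{fact:im}
Let $H$ be generic over $K \models \ZFC$ for a complete Boolean algebra $\Dbb \in K$. If $K \subseteq K' \subseteq K[H]$ and $K' \models \ZFC$, then $K' = K[H \cap \Dbb']$ for a complete subalgebra $\Dbb' \in K$ of $\Dbb$, and $K'$ is a ground of $K[H]$.
\end{fact}

If $y \in K[H]$ is a subset of $K$, then $K[y]$ denotes the least model of $\ZFC$ which includes $K$ and contains $y$. It corresponds to the subalgebra $\Dbb'$ generated by the values $\bv{\check a \in \dot y}$, and each of $y$ and $H \cap \Dbb'$ is constructible from the other together with a set in $K$. In particular, $K[y]$ is uniformly definable from $K$ and $y$. Finitely many sets $y$ are adjoined by adjoining their disjoint union.

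\begin{fact}[Mutual genericity] \label{fact:mg}
If $K \subseteq K'$ are models of $\ZF$ and $H$ is generic over $K'$ for a poset in $K$, then $K[H] \cap K' = K$.
\end{fact}

Indeed, an $\in$-minimal counterexample $x$ is a subset of $K$. Some condition forces over $K'$ that $\check x$ equals a name from $K$, and $K$ can compute $x$ from that name and condition.

\begin{fact} \label{fact:ord}
Suppose $K \models \ZFC$ is included in each of a family of models of $\ZFC$, and contains every set of ordinals common to them all. Then $K$ is their intersection.
\end{fact}

Again an $\in$-minimal counterexample is a subset of $K$, and a bijection in $K$ turns it into a set of ordinals. These facts let us commute an intersection with a sufficiently distributive extension.

\begin{lemma}[Exchange lemma] \label{lem:exchange}
Let $\seq{K_\alpha : \alpha<\delta}$ be a decreasing sequence of models of $\ZFC$, definable in $K_0$, whose intersection $K$ satisfies $\ZFC$. Let $H$ be generic over $K_0$ for a poset in $K$, and suppose $H$ adds no $\delta$-sequence of ordinals to $K_0$. If $y \in K[H]$ is a subset of $K$ then $\bigcap_{\alpha<\delta} K_\alpha[y] = K[y]$.
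\end{lemma}

\begin{proof}
Complete the poset in $K$ and pass to the subalgebra corresponding to $y$. The restriction of $H$ to it is generic over $K_0$, because the projection onto the subalgebra remains a projection there. So we may assume $y = H$.

Let $x \subseteq \eta$ be a set of ordinals in every $K_\alpha[H]$. Working in $K_0[H]$, pick names $\tau_\alpha \in K_\alpha$ for $x$. The sequence of names is in $K_0$, so some $p \in H$ forces that they are all equal. The set $\{(i,q) : i<\eta,\ q \le p,\ q \forces i \in \tau_\alpha\}$ belongs to $K_\alpha$ and does not depend on $\alpha$. It is therefore in $K$, whence $x \in K[H]$. Now apply Fact~\ref{fact:ord}.
\end{proof}

For the rest of this section, $\Vrm$ is a model of $\ZFC$ equipped with a surjection $U : \Ord \to \Vrm$ so that $\ZFC$ holds in the language with $U$. A \emph{$\Vrm$-class} is a class definable in $(\Vrm,\in,U)$, and ``least'' refers to the global well-order given by $U$. Such a $U$ can always be added without adding sets, by forcing with the class $\Ubb$ of all functions whose domain is an ordinal, ordered by extension (cf.\ \cite{felgner}). Fix also a complete Boolean algebra $\BB \in \Vrm$ and a $\Vrm$-generic $c \subseteq \BB$. Complete subalgebras of $\BB$ are always meant in the sense of $\Vrm$.

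Work for the moment in $\Vrm$. Let $\chi_0$ be a beth fixed point with $\BB \in \Vrm_{\chi_0}$, as large as we please, and let $\seq{\chi_\xi : \xi \in \Ord}$ list the beth fixed points from $\chi_0$ on. Let $R$ be the class of strong limit cardinals above $\chi_0$ which are not limits of strong limit cardinals. It is partitioned into the \emph{blocks} $I_\xi = R \cap (\chi_\xi,\chi_{\xi+1})$, and $I_\xi$ has ordertype $\chi_{\xi+1}$. For $\theta \in R$ put
\[
\Qbb^0_\theta = \Add(\theta^+,(2^\theta)^{++}) \qquad\text{and}\qquad \Qbb^1_\theta = \Add(\theta^{++},1).
\]
The first forces $2^{\theta^+} > \theta^{++}$, since it preserves $\theta^+$ and has the $(2^\theta)^+$-cc. The second forces $2^{\theta^+} = \theta^{++}$. For $Y \subseteq R$ let $\Pbb_Y$ be the Easton support product of the posets $\Qbb^0_\theta \times \Qbb^1_\theta$ for $\theta \in Y$.

Let $G \subseteq \Pbb_R$ be generic over $\Vrm[c]$, with predicates for $\Vrm$ and $U$ allowed. Write $G_Y$ and $G_\theta = G^0_\theta \times G^1_\theta$ for its pieces. For $\theta \in R$, the poset $\BB \times \Pbb_{R \cap \theta}$ has size less than $\theta$, while $\Pbb_{R \setminus \theta}$ is $\mathord{\le}\theta$-closed in $\Vrm$. So the usual analysis of Easton products \cite[Chapter 15]{jech} applies. The model $\Vrm[c][G]$ satisfies $\ZFC$ with predicates for $\Vrm$, $U$, and $G$, and each of its $\theta$-sequences of ordinals is in $\Vrm[c][G_{R \cap \theta}]$. This has two consequences.
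\begin{itemize}
\item[(E1)] All models of $\ZFC$ between $\Vrm$ and $\Vrm[c][G]$ have the same strong limit cardinals above $\chi_0$. So they all compute the same blocks from the parameter $\chi_0$.
\item[(E2)] Let $Y,Z \in \Vrm$ be disjoint subsets of $R$ with $Y \cap \delta = \emptyset$, and let $K$ be a model of $\ZFC$ with $\Vrm \subseteq K \subseteq \Vrm[c][G_Z]$. Then $G_Y$ adds no $\delta$-sequence of ordinals to $K$.
\end{itemize}
For (E2), note that such a sequence is in $\Vrm[c][G_{Z \cup (R \cap \min Y)}]$ and use Fact~\ref{fact:mg}.

Our models will be inner models of $\Vrm[c][G]$. To write a bit at $\theta$ we keep one of $G^0_\theta$ and $G^1_\theta$ and leave out the other. A difficulty arises at limit stages. If infinitely many coordinates are discarded one after another, then each model along the way knows the sequence of their generics up to a finite error, and so this information survives into the intersection. It may go on coding sets that we meant to discard. My remedy is to include all such information from the start, for both values of every bit.

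\begin{definition}
The \emph{germ} of $G$ is the class
\[
J = \{ p \in \Pbb_R : p(\theta) \in G_\theta \text{ for all but finitely many } \theta \in \dom p \}.
\]
For $Y \subseteq R$ in $\Vrm$, set $J_Y = J \cap \Pbb_Y$.
\end{definition}

With parameters from $\Vrm$, one can compute $J_Y$ from $G_{Y \setminus F}$ for any finite $F$, and $J_{Y \cup Z}$ from $J_Y$ and $J_Z$. Next we specify what is written on each block.

\begin{definition} \label{def:scheme}
A \emph{scheme} consists of three $\Vrm$-classes: a strict partial order $\below$ on $\Ord$, an assignment of complete subalgebras $\BB(\xi) \subseteq \BB$, and an assignment of ordinals $\nu(\xi) \le \chi_\xi$. We require that $\nu(\xi) = 0$ for unboundedly many $\xi$, and that
\[
\zeta \below \xi \quad\text{implies}\quad \zeta<\xi,\quad \BB(\zeta) \subseteq \BB(\xi), \quad\text{and}\quad \nu(\zeta) \ge \nu(\xi).
\]
\end{definition}

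Fix a scheme. By recursion on $\xi$ define a \emph{message} $m_\xi$, bits $\epsilon(\theta)$ for $\theta \in I_\xi$, and a \emph{code} $g_\xi$. For a class $X$ of ordinals, $g_X$ abbreviates $\bigcup_{\xi \in X} g_\xi$.
\begin{itemize}
\item The message $m_\xi \subseteq \Vrm_{\chi_{\xi+1}}$ is the disjoint union of the three sets
\[
c \cap \BB(\xi), \qquad J_{R \cap [\nu(\xi),\chi_\xi)}, \qquad \textstyle\bigcup_{\zeta \below \xi} g_\zeta.
\]
\item In $\Vrm$, let $\seq{v_i : i<\chi_{\xi+1}}$ be the least enumeration of $\Vrm_{\chi_{\xi+1}}$. Let $d_\xi$ be the least subset of $\chi_{\xi+1}$ which codes the pair $(\Vrm_{\chi_\xi}, U \cap \Vrm_{\chi_\xi})$ by way of G\"odel pairing and the Mostowski collapse. If $\theta$ is the $(2 \cdot i)$-th element of $I_\xi$, let $\epsilon(\theta) = 1$ just in case $i \in d_\xi$. If it is the $(2 \cdot i+1)$-th, let $\epsilon(\theta) = 1$ just in case $v_i \in m_\xi$.
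\item The code is $g_\xi = \{ (\theta,\epsilon(\theta),q) : \theta \in I_\xi \text{ and } q \in G_\theta^{\epsilon(\theta)} \}$.
\end{itemize}

\begin{definition}
A \emph{state} is a triple $s = (\Abb,\nu,S)$, where $\Abb$ is a complete subalgebra of $\BB$, $\nu$ is an ordinal, and $S$ is a $\below$-downward closed $\Vrm$-class of ordinals so that $\BB(\xi) \subseteq \Abb$ and $\nu(\xi) \ge \nu$ for all $\xi \in S$. Set
\[
N_\lambda(s) = \Vrm[c \cap \Abb,\ J_{R \cap [\nu,\chi_\lambda)},\ g_{S \cap \lambda}] \qquad\text{and}\qquad N(s) = \bigcup_{\lambda \in \Ord} N_\lambda(s).
\]
The \emph{model of the scheme} is $N = N(\BB,0,\Ord)$.
\end{definition}

Each $N(s)$ is a definable increasing union of inner models of $\ZFC$ in $\Vrm[c][G]$. So it is almost universal and closed under the G\"odel operations, and each of its sets has a well-order in it. Thus $N(s) \models \ZFC$. Note that $N(s) \subseteq N$, and that $I_\xi \subseteq R \setminus \nu$ for $\xi \in S$.

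\begin{lemma}[Recomputation lemma] \label{lem:recompute}
Let $s = (\Abb,\nu,S)$ be a state and $\lambda$ an ordinal.
\begin{enumerate}
\item Let $X \subseteq S \cap \lambda$ be in $\Vrm$ and let $Y = \bigcup \{ I_\xi : \xi \in (S \cap \lambda) \setminus X \}$. Then
\[
N_\lambda(s) \subseteq \Vrm[c \cap \Abb,\ J_{R \cap [\nu,\chi_\lambda)},\ g_X,\ G_Y].
\]
\item $N(s) \subseteq \Vrm[c \cap \Abb][G_{R \setminus \nu}]$ and $N(s) \subseteq N_\lambda(s)[G_{R \setminus \chi_\lambda}]$.
\item $N(s) \cap \Vrm[c][G_{R \cap \chi_\lambda}] = N_\lambda(s)$.
\item If $\xi \notin S$ then $g_\xi \notin N(s)$.
\item For each $\theta \in R$ we have $N \subseteq \Vrm[c][G_{R \setminus \{\theta\}}][G_\theta^{\epsilon(\theta)}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), run the recursion along $S \cap \lambda$ inside the model on the right. Because $s$ is a state, each message can be computed from $c \cap \Abb$, the given germ, and the codes of earlier members of $S$. Each code is either given or can be computed from its message and $G_Y$. Item (2) follows from (1), applied to all larger ordinals with $X = \emptyset$ and with $X = S \cap \lambda$. Item (3) follows from (2) and Fact~\ref{fact:mg}.

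For the last two items, recall that every $J_Y$ is in $\Vrm[c][G_{R \setminus \{\theta\}}]$. If $\theta \in I_\xi$ with $\xi \notin S$, then the recursion along $S$ makes no other use of $G_\theta$. So $N(s)$ is included in this model, which omits $G_\theta^{\epsilon(\theta)}$. Likewise, the recursion along all of $\Ord$ makes no other use of $G_\theta^{1-\epsilon(\theta)}$.
\end{proof}

\begin{lemma}[Reading lemma] \label{lem:read}
Let $s = (\Abb,\nu,S)$ be a state, $\xi \in S$, and $\theta \in I_\xi$. Then $N(s) \models 2^{\theta^+} = \theta^{++}$ if and only if $\epsilon(\theta) = 1$.
\end{lemma}

\begin{proof}
Let $K_0 = \Vrm[G_\theta^{\epsilon(\theta)}]$ and $K_1 = K_0[c][G_{R \cap \theta}]$, and let $\theta'$ be the next element of $R$. We have $K_0 \subseteq N(s)$. By Lemma~\ref{lem:recompute}(5) and the closure of $\Pbb_{R \setminus \theta'}$, every subset of $\theta'$ in $N(s)$ is in $K_1$. Since $K_1$ extends $K_0$ by forcing of size less than $\theta$, the two agree on $\theta^+$, $\theta^{++}$, and $\theta^{+++}$, and on whether $\theta^{+++}$ injects into $\powerset(\theta^+)$. All the relevant maps are coded by subsets of $\theta'$, so $N(s)$ agrees with them both. And the equivalence holds in $K_0$.
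\end{proof}

\begin{lemma} \label{lem:define}
The classes $\Vrm$, $U$, and $\Vrm[c]$ are definable in $(N,\in)$. Suppose that $\seq{s_\alpha}$ is a $\Vrm$-class sequence of states $(\Abb_\alpha,\nu_\alpha,S_\alpha)$ and that no $S_\alpha$ contains a maximal element of $(\Ord,\below)$. Then $\seq{N(s_\alpha)}$ is definable in $(N,\in)$.
\end{lemma}

\begin{proof}
By (E1) and Lemma~\ref{lem:read}, $N$ can define $\epsilon$. The even positions of the blocks give the sets $d_\xi$, hence $\Vrm$ and $U$, and hence every $\Vrm$-class. With the parameter $c$ we get $\Vrm[c]$. The odd positions now give the map $\xi \mapsto m_\xi$. From it we can define $J$, since $\nu(\xi) = 0$ unboundedly often, and also the map $\zeta \mapsto g_\zeta$ on the nonmaximal $\zeta$. These suffice to define the models $N(s_\alpha)$ uniformly.
\end{proof}

We can now compute mantles. The \emph{derivative} of a class $S$ of ordinals is
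\[
S' = \{ \zeta : \zeta \below \xi \text{ for unboundedly many } \xi \in S \}.
\]
It is downward closed, and if $S$ is downward closed then $S' \subseteq S$.

\begin{lemma}[Successor lemma] \label{lem:succ}
Let $s = (\Abb,\nu,S)$ be a state. Suppose $(\Abb',\nu',S)$ is also a state, and that $\BB(\xi) = \Abb'$ and $\nu(\xi) = \nu'$ for unboundedly many $\xi \in S$. Then the mantle of $N(s)$ is $N(s')$, where $s' = (\Abb',\nu',S')$.
\end{lemma}

\begin{proof}
Note that the hypotheses give $\Abb' \subseteq \Abb$ and $\nu' \ge \nu$.

$(\supseteq)$ Let $W$ be a ground of $N(s)$. Above the size of the forcing, the two models have the same cardinals, continuum function, and strong limit cardinals. So for all large enough $\xi \in S$ the block $I_\xi$ is in $W$ and, by Lemma~\ref{lem:read}, $W$ reads $\epsilon \rest I_\xi$ correctly off its own continuum function. Then $d_\xi \in W$ for unboundedly many $\xi$, and so $\Vrm \subseteq W$. It follows that $\seq{m_\xi : \xi \in X} \in W$ whenever $X \in \Vrm$ is a set of large enough elements of $S$.

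Given $\lambda$, choose such an $X$ which has an element $\below$-above each $\zeta \in S' \cap \lambda$, and also has an element $\xi \ge \lambda$ with $\BB(\xi) = \Abb'$ and $\nu(\xi) = \nu'$. From these messages $W$ obtains $g_{S' \cap \lambda}$, $c \cap \Abb'$, and $J_{R \cap [\nu',\chi_\lambda)}$. Thus $N_\lambda(s') \subseteq W$.

$(\subseteq)$ Let $x$ be in the mantle of $N(s)$, and fix $\lambda$ with $x \in \Vrm[c][G_{R \cap \chi_\lambda}]$. By Replacement there is $\mu \ge \lambda,\nu'$ so that no element of $\lambda \setminus S'$ is $\below$-below an element of $S \setminus \mu$. Let $T$ be the downward closure of $S \setminus \mu$. Then $t = (\Abb',\nu',T)$ is a state, $T \cap \lambda = S' \cap \lambda$, and $T \setminus \mu = S \setminus \mu$.

I claim that $N(t)$ is a ground of $N(s)$. We have
\[
\Vrm \subseteq N_\mu(t) \subseteq N_\mu(s) \subseteq \Vrm[c][G_{R \cap \chi_\mu}],
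\]
so two uses of Fact~\ref{fact:im} give $N_\mu(s) = N_\mu(t)[h]$ with $h$ generic for a poset in $N_\mu(t)$. For each $\eta$, the filter $G_{R \cap [\chi_\mu,\eta)}$ is generic over $N_\mu(t)[h]$. By the product lemma, $h$ is generic over $N_\mu(t)[G_{R \cap [\chi_\mu,\eta)}]$. So $h$ is generic over $N(t)$, by Lemma~\ref{lem:recompute}(2). Clearly $N(t)[h] \subseteq N(s)$. Conversely, $c \cap \Abb \in N_\mu(s)$, and each germ or set of codes used to generate $N(s)$ splits at $\chi_\mu$ into a piece in $N_\mu(s)$ and a piece in $N(t)$. So $N(t)[h] = N(s)$, as claimed.

Therefore $x \in N(t)$, and Lemma~\ref{lem:recompute}(3) gives $x \in N_\lambda(t) = N_\lambda(s')$.
\end{proof}

The next lemma is the reason for the germ.

\begin{lemma}[Limit lemma] \label{lem:limit}
Let $\delta$ be a limit ordinal with $\delta \le \min(R \setminus \nu)$. Let $s_\alpha = (\Abb_\alpha,\nu,S_\alpha)$, for $\alpha \le \delta$, be a $\Vrm$-class sequence of states in which the $\Abb_\alpha$ and the $S_\alpha$ are weakly decreasing. Suppose that
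\[
S_\delta = \bigcap_{\alpha<\delta} S_\alpha \qquad\text{and}\qquad \Vrm[c \cap \Abb_\delta] = \bigcap_{\alpha<\delta} \Vrm[c \cap \Abb_\alpha].
\]
Then $N(s_\delta) = \bigcap_{\alpha<\delta} N(s_\alpha)$.
\end{lemma}

\begin{proof}
The inclusion from left to right is clear. For the other, by Lemma~\ref{lem:recompute}(3) it is enough to fix $\lambda$ and show $\bigcap_{\alpha<\delta} N_\lambda(s_\alpha) \subseteq N_\lambda(s_\delta)$. Put
\[
Y_\alpha = \bigcup \{ I_\xi : \xi \in (S_\alpha \setminus S_\delta) \cap \lambda \}, \qquad Y = Y_0, \qquad Z = (R \cap [\nu,\chi_\lambda)) \setminus Y.
\]
The sets $Y_\alpha$ for $\alpha<\delta$ decrease and have empty intersection. Fix $\beta<\delta$ for now. Let $\bar\Vrm = \Vrm[c \cap \Abb_\beta]$ and $K_\alpha = \bar\Vrm[J_Y,G_{Y_\alpha}]$, so that $K_0 = \bar\Vrm[G_Y]$.

\begin{sublemma}
$\bigcap_{\alpha<\delta} K_\alpha = \bar\Vrm[J_Y]$.
\end{sublemma}

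\begin{proof}
By Fact~\ref{fact:ord} we need only consider a set of ordinals $x$ which is in every $K_\alpha$. In $\bar\Vrm$, let $\Dbb_\alpha$ be the complete subalgebra of the completion of $\Pbb_Y$ generated by the values $\bv{\check q \in \dot J_Y}$ and $\bv{\check q \in \dot G_{Y_\alpha}}$. If $F \subseteq Y \setminus Y_\alpha$ is finite then these values, and so all of $\Dbb_\alpha$, lie in the completion of $\Pbb_{Y \setminus F}$. In $K_0$ choose a $\Dbb_\alpha$-name $\tau_\alpha$ for $x$, for each $\alpha<\delta$. By (E2) the sequence of names is in $\bar\Vrm$, so some $p \in G_Y$ forces that they are all equal. It suffices to show that
\[
i \in x \quad\text{if and only if}\quad \text{some } q \le p \text{ in } J_Y \text{ forces } i \in \tau_0.
\]
The forward direction holds because $G_Y \subseteq J_Y$. For the backward direction, take such a $q$. There is a finite $F \subseteq Y$ with $q \rest (Y \setminus F) \in G_Y$, and there is $\alpha<\delta$ with $F \cap Y_\alpha = \emptyset$. As $q \le p$, we have $q \le \bv{i \in \tau_\alpha}$. This value is in the completion of $\Pbb_{Y \setminus F}$, so $q \rest (Y \setminus F)$ is already below it. Hence $i \in x$.
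\end{proof}

Let $y$ be the disjoint union of $J_Z$ and $g_{S_\delta \cap \lambda}$. The blocks of members of $S_\delta \cap \lambda$ lie in $Z$, so $y \in \bar\Vrm[J_Y][G_Z]$ by Lemma~\ref{lem:recompute}(1). The same lemma, with $X = S_\delta \cap \lambda$, gives $N_\lambda(s_\alpha) \subseteq K_\alpha[y]$ for $\beta \le \alpha<\delta$. By (E2) we may apply Lemma~\ref{lem:exchange} with $H = G_Z$, and we get
\[
\bigcap_{\alpha<\delta} N_\lambda(s_\alpha) \subseteq \bar\Vrm[J_Y][y] = \Vrm[c \cap \Abb_\beta][z],
\]
where $z$ is the disjoint union of $J_{Y \cup Z}$ and $g_{S_\delta \cap \lambda}$.

Now let $\beta$ vary. The set $z$ does not depend on $\beta$, and $z \in \Vrm[c \cap \Abb_\delta][G_{Y \cup Z}]$ by Lemma~\ref{lem:recompute}(1). A second use of (E2) and Lemma~\ref{lem:exchange}, this time with $H = G_{Y \cup Z}$, gives
\[
\bigcap_{\beta<\delta} \Vrm[c \cap \Abb_\beta][z] = \Vrm[c \cap \Abb_\delta][z] = N_\lambda(s_\delta). \qedhere
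\]
\end{proof}

\section{Losing \texorpdfstring{$\AC$}{AC} at an arbitrary limit} \label{sec:choice}

The proof of Main Theorem~\ref{main:choice} has two steps. First we see that the inner mantles can be made to follow any continuous descending chain of subalgebras from the ground model. Then we find a chain whose intersection is bad.

\begin{theorem} \label{thm:trace}
Let $\gamma$ be a limit ordinal, let $\seq{\BB_\alpha : \alpha<\gamma} \in \Vrm$ be a weakly decreasing sequence of complete subalgebras of $\BB = \BB_0$, and let $c \subseteq \BB$ be generic. Suppose $\Vrm[c \cap \BB_\delta] = \bigcap_{\alpha<\delta} \Vrm[c \cap \BB_\alpha]$ for each limit $\delta<\gamma$. Then some class forcing extension of $\Vrm[c]$ has an inner model $N \supseteq \Vrm[c]$ of $\ZFC$, well behaved below $\gamma$, in which $\seq{\Mrm^\alpha : \alpha \le \gamma}$ is definable and
\[
\Mrm^\alpha \cap \Vrm[c] = \Vrm[c \cap \BB_\alpha] \qquad \text{for all } \alpha<\gamma.
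\]
We may arrange that $N$ agrees with $\Vrm[c]$ up to any given rank.
\end{theorem}

\begin{proof}
Add $U$ and $G$ as in Section~\ref{sec:coding}, with $\chi_0$ above $\gamma$ and the given rank. Let $\rho(\xi)<\gamma$ be the remainder of $\xi$ modulo $\gamma$, so that $\rho$ takes each value unboundedly often. Define a scheme by
\[
\zeta \below \xi \iff \zeta<\xi \text{ and } \rho(\zeta) > \rho(\xi), \qquad \BB(\xi) = \BB_{\rho(\xi)+1}, \qquad \nu(\xi) = 0,
\]
and let $N$ be its model. For $\alpha<\gamma$ let $S_\alpha = \{\xi : \rho(\xi) \ge \alpha\}$ and $s_\alpha = (\BB_\alpha,0,S_\alpha)$. These are states, $N(s_0) = N$, and $S_\alpha' = S_{\alpha+1}$.

By Lemma~\ref{lem:succ}, with $\Abb' = \BB_{\alpha+1}$ and $\nu' = 0$, the mantle of $N(s_\alpha)$ is $N(s_{\alpha+1})$. By Lemma~\ref{lem:limit} the sequence of these models is continuous. So $N(s_\alpha)$ is the $\alpha$-th inner mantle of $N$. The sequence is definable in $N$ by Lemma~\ref{lem:define}, applied to the $s_\alpha$ with $\alpha>0$, and it is strictly decreasing by Lemma~\ref{lem:recompute}(4). Finally, Lemma~\ref{lem:recompute}(3) with $\lambda = 0$ gives $N(s_\alpha) \cap \Vrm[c] = \Vrm[c \cap \BB_\alpha]$.
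\end{proof}

As in \cite{mcaloon} and \cite{williams}, the chain comes from deleting the columns of a generic matrix.

\begin{proof}[Proof of Main Theorem~\ref{main:choice}]
Let $\kappa = \cf\gamma$ and $\lambda = (2^{<\kappa})^+$. Let $\BB$ be the completion of the poset of partial functions $\kappa \times \lambda \to 2$ of size less than $\kappa$. This poset is $\mathord{<}\kappa$-closed and has the $\lambda$-cc. View the generic $c$ as a matrix with $\kappa$ columns and $\lambda$ rows. For $i<\kappa$ let $\Dbb_i$ be the complete subalgebra generated by the columns with index at least $i$.

Fix a weakly increasing unbounded $f : \gamma \to \kappa$ with $f(0) = 0$. Put $\BB_\alpha = \Dbb_{f(\alpha)}$ if $\alpha$ is zero or a successor, and $\BB_\delta = \bigcap_{\alpha<\delta} \BB_\alpha$ if $\delta<\gamma$ is a limit. We check the hypothesis of Theorem~\ref{thm:trace} at $\delta$. It is trivial if $f$ is eventually constant below $\delta$. Otherwise, since $f \rest \delta$ is bounded by $f(\delta)<\kappa$, there is a cofinal $E \subseteq \delta$ of size less than $\kappa$, and we can use the argument of \cite{jech-trees}. Let $x$ be a set of ordinals with a $\BB_\alpha$-name $\tau_\alpha$ for each $\alpha \in E$. By closure we may take the sequence of names to be in $\Vrm$. The values
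\[
b_\eta = \bigvee_{\alpha \in E}\ \bigwedge_{\beta \in E \setminus \alpha} \bv{\eta \in \tau_\beta}
\]
are unchanged if we drop an initial segment of $E$, so they belong to $\BB_\delta$. And $\eta \in x$ just in case $b_\eta \in c$. So $x \in \Vrm[c \cap \BB_\delta]$, which suffices by Fact~\ref{fact:ord}.

Take $N$ from Theorem~\ref{thm:trace}, agreeing with $\Vrm[c]$ up to a strong limit cardinal above $\lambda$. If the $\GCH$ holds then all the forcing which adds sets is an Easton product of Cohen posets, and it preserves cofinalities. By Lemma~\ref{lem:zf}, $\Mrm^\gamma \models \ZF$. Also
\[
\Mrm^\gamma \cap \Vrm[c] = \bigcap_{i<\kappa} \Vrm[c \cap \Dbb_i].
\]
Every row of $c$ is in this intersection, because its proper initial segments are in $\Vrm$. Suppose $\Mrm^\gamma$ had a well-order of its $\powerset(\kappa)$. Then there would be a set of ordinals $x \in \Mrm^\gamma \cap \Vrm[c]$ with every row in $\Lrm[x]$.

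Work in $\Vrm[c]$. For each $i<\kappa$ pick a $\Dbb_i$-name $\tau_i$ for $x$ and a partial function $p_i \in c$ forcing $\tau_i = \tau_0$. Together the $p_i$ mention at most $\kappa$ rows, so there is a row $r$ which none of them mentions. Write $q^-$ for the result of deleting row $r$ from a condition $q$, and similarly $c^-$. I claim that
\[
\eta \in x \quad\text{if and only if}\quad \text{some } q \text{ with } q^- \in c^- \text{ forces } \eta \in \tau_0.
\]
The forward direction is clear. Given such a $q$, use the regularity of $\kappa$ to find $i$ above all the columns it mentions in row $r$. Then $q \cup p_i$ is a condition forcing $\eta \in \tau_i$. So its restriction to the columns from $i$ on also forces $\eta \in \tau_i$. That restriction is in $c$, and thus $\eta \in x$.

By the claim, $x \in \Vrm[c^-]$. But row $r$ is generic over $\Vrm[c^-]$, so it is not in $\Lrm[x]$, a contradiction.
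\end{proof}

\section{Prescribing a limit inner mantle} \label{sec:realize}

To prove Main Theorem~\ref{main:realize} we must make the inner mantles follow a sequence which $N$ cannot see. The plan is to hide the sequence in the predicate $U$, so that its terms have definitions of increasing complexity. Each rank-initial segment of $(\Vrm,\in,U)$ then makes a guess at the sequence, and the more elementary the segment, the more of its guess is right. We code all the guesses, and let the derivative eliminate the wrong ones. That iterating ``there are unboundedly many'' climbs the definability hierarchy is familiar from arithmetic, where the corresponding fact about ``there are infinitely many'' is due to Kreisel, Shoenfield, and Wang \cite{ksw}.

Given $(\Vrm,\in,U)$ and limit ordinals $\lambda$ and $\mu$, write $\lambda \prec_k \mu$ if $\lambda<\mu$ and $(\Vrm_\lambda,\in,U \cap \Vrm_\lambda)$ is $\Sigma_k$-elementary in $(\Vrm_\mu,\in,U \cap \Vrm_\mu)$. Here $U$ is treated as a binary relation. As a relation in all three variables, $\lambda \prec_k \mu$ is a $\Vrm$-class. Let $C_k$ be the class of limit $\lambda$ for which $(\Vrm_\lambda,\in,U \cap \Vrm_\lambda)$ is $\Sigma_k$-elementary in $(\Vrm,\in,U)$. Each single $C_k$ is an unbounded $\Vrm$-class, and $C_0$ consists of all limit ordinals. Set $C_{-1} = C_0$.

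\begin{lemma} \label{lem:reflect}
Let $k<\omega$. If $\lambda<\mu$ and $\mu \in C_k$, then $\lambda \prec_k \mu$ if and only if $\lambda \in C_k$. If $\lambda \prec_k \mu$ for unboundedly many $\mu \in C_{k-1}$, then $\lambda \in C_k$.
\end{lemma}

\begin{proof}
The first assertion is immediate, as is the second for $k = 0$. For $k>0$, a $\Sigma_k$ statement with parameters in $\Vrm_\lambda$ has its true value in $\Vrm_\mu$ for all large enough $\mu \in C_{k-1}$. One of these $\mu$ has $\lambda \prec_k \mu$, so the statement has its true value in $\Vrm_\lambda$.
\end{proof}

The hiding is done by Simpson's method for making a countable model pointwise definable \cite{simpson}; see also \cite{hlr}.

\begin{lemma}[Guessing lemma] \label{lem:guess}
Let $\Vrm$ be a countable transitive model of $\ZFC$, and let $\seq{a_n : n<\omega}$ be any sequence of its elements whose ranks are cofinal in $\Ord^\Vrm$. There are a surjection $U : \Ord^\Vrm \to \Vrm$ so that $\ZFC$ holds in the language with $U$, a weakly increasing surjection $e : \omega \to \omega$, and a $\Vrm$-class function $F$ so that
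\[
F(\lambda,j) = a_{e(j)} \qquad \text{whenever } \lambda \in C_k \text{ and } j \le k+1.
\]
\end{lemma}

\begin{proof}
For $p,q \in \Ubb$ and $n \ge 1$, say that $q$ is \emph{$n$-good over $p$} if $q$ properly extends $p$ and lies in every dense open subclass of $\Ubb$ which is $\Sigma_n$-definable in $(\Vrm,\in)$ from parameters in $\Vrm_{\rank p}$. Using the $\Sigma_n$ truth predicate, this is expressed by a formula which depends recursively on $n$. Such a $q$ exists for every $p$, because these classes form a set-indexed family and $\Ubb$ is closed under unions of set-sized chains.

Let $p_0 = \seq{a_0}$. Given $p_{n-1}$, choose $q_n$ which is $n$-good over $p_{n-1}$ and has no proper initial segment with this property. Obtain $p_n$ by appending $a_n$ to $q_n$. The ranks of the $p_n$ are cofinal, so $U = \bigcup_n p_n$ is generic for $\Ubb$. Hence $U$ is a surjection $\Ord^\Vrm \to \Vrm$ and $\ZFC$ holds in the language with $U$.

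Now $q_n$ is the shortest initial segment of $U$ which is $n$-good over $p_{n-1}$, and $a_n$ is the next value of $U$. Unwinding this gives a recursive sequence of parameter-free formulae $\psi_n$ so that $\psi_n$ defines $a_n$ in $(\Vrm,\in,U)$. Put them in prenex form, and fix a recursive sequence $1 \le k_1<k_2<\cdots$ so that $\psi_n$ is $\Sigma_{k_n}$. Being recursive, both sequences are in $\Vrm$.

Let $e(j)$ be the number of $n \ge 1$ with $k_n<j$. If $e(j) = 0$ let $F(\lambda,j) = a_0$. Otherwise let $F(\lambda,j)$ be the unique solution of $\psi_{e(j)}$ in $(\Vrm_\lambda,\in,U \cap \Vrm_\lambda)$ if there is one, and $\emptyset$ if not. Suppose $\lambda \in C_k$, $j \le k+1$, and $e(j) = n>0$. Then $k_n \le k$, so by elementarity $a_n$ is in $\Vrm_\lambda$ and is the unique solution of $\psi_n$ there.
\end{proof}

\begin{theorem}[Main Theorem~\ref{main:realize}, with preservation properties] \label{thm:realize}
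Let $W_0 \supseteq W_1 \supseteq \cdots$ be countable transitive models of $\ZFC$ with a common ground $\Vrm$, and let $\gamma \le \Ord^\Vrm$ be a limit ordinal. Some class forcing extension of $W_0$ has an inner model $N \supseteq W_0$ of $\ZFC$, well behaved below $\gamma$, in which $W_0$ is definable and $\Mrm^\gamma = \bigcap_n W_n$. We may arrange that $N$ agrees with $W_0$ up to any given rank. If $\Vrm \models \GCH$ then $N$ has the same cofinalities as $W_0$.
\end{theorem}

\begin{proof}
Write $W_0 = \Vrm[c]$ with $c$ generic for a complete Boolean algebra $\BB$. Repeated use of Fact~\ref{fact:im} gives complete subalgebras $\BB = \BB_0 \supseteq \BB_1 \supseteq \cdots$ with $W_n = \Vrm[c \cap \BB_n]$. Each is in $\Vrm$, though the sequence need not be. By countability, choose weakly increasing sequences $\seq{\gamma_n}$ cofinal in $\gamma$ and $\seq{\nu_n}$ cofinal in $\Ord^\Vrm$, with $\gamma_0 = \nu_0 = 0$ and $\gamma_n \le \nu_n$.

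Apply Lemma~\ref{lem:guess} to $a_n = (\gamma_n,\BB_n,\nu_n)$. Replacing $a_j$ by $a_{e(j)}$ only repeats terms, which affects none of our assumptions. So we may suppose that
\begin{equation} \label{eq:guess}
F(\lambda,j) = (\gamma_j,\BB_j,\nu_j) \qquad \text{whenever } \lambda \in C_k \text{ and } j \le k+1.
\end{equation}
Put $\sigma_j = \gamma_j + j + 1$ and $\sigma_{-1} = 0$. The $\sigma_j$ are strictly increasing and cofinal in $\gamma$. Choose $\chi_0$ above the given rank and, by countability, a generic $G$ as in Section~\ref{sec:coding}. Our $N$ will lie between $\Vrm[c]$ and $\Vrm[c][G]$, so the claims about ranks and cofinalities follow from the usual properties of Easton products.

Let us define the scheme. Say that a limit ordinal $\lambda$ \emph{guesses up to $k$} if for $j \le k$ the values $F(\lambda,j)$ are triples $(\gamma^\lambda_j,\BB^\lambda_j,\nu^\lambda_j)$, where the $\gamma^\lambda_j$ and the $\nu^\lambda_j$ are weakly increasing ordinals and the $\BB^\lambda_j$ are weakly decreasing complete subalgebras of $\BB$. In that case put $\sigma^\lambda_j = \gamma^\lambda_j + j + 1$ and $\sigma^\lambda_{-1} = 0$. A \emph{node} is a triple $(\lambda,k,\alpha)$ so that
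\[
\lambda \text{ guesses up to } k, \qquad \sigma^\lambda_{k-1} \le \alpha<\sigma^\lambda_k, \qquad\text{and}\qquad \alpha,\nu^\lambda_k \le \lambda.
\]
Assign to this node the algebra $\BB^\lambda_k$ and the ordinal $\nu^\lambda_k$. Think of $\alpha$ as the last stage at which the node will be present, should $\lambda$ prove elementary enough. Order the nodes by setting $(\lambda,k,\alpha) \below (\mu,\ell,\beta)$ if
\[
\ell \le k, \qquad \beta<\alpha, \qquad \lambda \prec_\ell \mu, \qquad\text{and}\qquad F(\lambda,j) = F(\mu,j) \text{ for all } j \le \ell.
\]
This relation is transitive. It implies $\lambda<\mu$, $\BB^\lambda_k \subseteq \BB^\mu_\ell$, and $\nu^\lambda_k \ge \nu^\mu_\ell$.

Each $\lambda$ is the first coordinate of only set many nodes. So the lexicographic order on nodes has type $\Ord$, and we identify the $\xi$-th node with $\xi$. Every limit $\lambda$ has the node $(\lambda,0,0)$, whose assigned ordinal is $0$. Hence $\nu(\xi) = 0$ unboundedly often. Hence also the first coordinate of the $\xi$-th node is at most the $\xi$-th limit ordinal, which gives $\nu(\xi) \le \chi_\xi$. So we have a scheme. Let $N$ be its model. By Lemma~\ref{lem:define}, $W_0$ is definable in $N$.

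\begin{sublemma} \label{slem:nodes}
Let $k<\omega$.
\begin{enumerate}
\item If $\xi = (\mu,\ell,\alpha)$ is a node with $\mu \in C_{k-1}$ and $\alpha \ge \sigma_{k-1}$, then $\ell \ge k$, $\BB(\xi) \subseteq \BB_k$, and $\nu(\xi) \ge \nu_k$.
\item If $\sigma_{k-1} \le \beta<\sigma_k$, then for all large enough $\mu \in C_k$ the triple $\xi = (\mu,k,\beta)$ is a node with $\BB(\xi) = \BB_k$ and $\nu(\xi) = \nu_k$.
\end{enumerate}
\end{sublemma}

\begin{proof}
In both cases the guesses $F(\mu,j)$ for $j \le k$ are correct, by \eqref{eq:guess}. This gives (2). In (1), if $\ell<k$ then $\alpha<\sigma^\mu_\ell = \sigma_\ell \le \sigma_{k-1}$, contrary to assumption. So $\ell \ge k$, and the rest follows because $\mu$ guesses up to $\ell$.
\end{proof}

For $\beta<\gamma$ let $k(\beta)$ be the least $k \ge 0$ with $\beta \le \sigma_k$. Define
\[
S_\beta = \{ \text{nodes } (\lambda,\ell,\alpha) : \lambda \in C_{k(\beta)} \text{ and } \alpha \ge \beta \} \qquad\text{and}\qquad s_\beta = (\BB_{k(\beta)},\nu_{k(\beta)},S_\beta).
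\]
Thus $s_0 = (\BB,0,\Ord)$. A proper initial segment of $\seq{s_\beta : \beta<\gamma}$ involves only finitely many of the classes $C_k$ and the triples $a_k$. So each proper initial segment is a $\Vrm$-class.

\begin{sublemma} \label{slem:deriv}
For each $\beta<\gamma$, $s_\beta$ is a state and $S_\beta' = S_{\beta+1}$.
\end{sublemma}

\begin{proof}
Since $\beta \ge \sigma_{k(\beta)-1}$, Lemma~\ref{slem:nodes}(1) applies with $k = k(\beta)$ to every $(\mu,\ell,\alpha) \in S_\beta$. It gives the requirements on the assigned algebras and ordinals. It also gives $\ell \ge k(\beta)$. So a node $\below$-below $(\mu,\ell,\alpha)$ has first coordinate $\lambda \prec_{k(\beta)} \mu$, whence $\lambda \in C_{k(\beta)}$, and it has last coordinate above $\alpha$. Thus $S_\beta$ is downward closed.

For the derivative, let $k$ be such that $\sigma_{k-1} \le \beta<\sigma_k$. Then $k(\beta+1) = k$, and $k(\beta)$ is $k-1$ or $k$. Suppose $(\lambda,\ell,\alpha) \in S_{\beta+1}$. Then $\lambda \in C_k$, $\alpha>\beta$, and $\ell \ge k$. For all large enough $\mu \in C_k$ the node $(\mu,k,\beta)$ is in $S_\beta$, and it is $\below$-above $(\lambda,\ell,\alpha)$ by Lemma~\ref{lem:reflect} and \eqref{eq:guess}. So $(\lambda,\ell,\alpha) \in S_\beta'$.

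Conversely, suppose $(\lambda,\ell,\alpha) \in S_\beta'$. Then it is $\below$-below nodes $(\mu,\ell',\alpha') \in S_\beta$ with $\mu$ arbitrarily large. Each of these has $\mu \in C_{k-1}$ and $\alpha' \ge \beta \ge \sigma_{k-1}$. So $\ell' \ge k$, and therefore $\lambda \prec_k \mu$. By Lemma~\ref{lem:reflect}, $\lambda \in C_k$. Since also $\alpha>\alpha' \ge \beta$, the node is in $S_{\beta+1}$.
\end{proof}

\begin{sublemma}
For each $\beta<\gamma$, $(\Mrm^\beta)^N = N(s_\beta)$. Moreover, $N$ is well behaved below $\gamma$.
\end{sublemma}

\begin{proof}
Argue by induction, the case $\beta = 0$ being the definition of $N$. If $\sigma_{k-1} \le \beta<\sigma_k$, then Lemma~\ref{slem:nodes} says that the hypotheses of Lemma~\ref{lem:succ} hold for $s_\beta$ with $\Abb' = \BB_k$ and $\nu' = \nu_k$. So by Lemma~\ref{slem:deriv} the mantle of $N(s_\beta)$ is $N(s_{\beta+1})$.

Now let $\delta<\gamma$ be a limit and $k = k(\delta)$. For $\sigma_{k-1}<\beta \le \delta$ we have $k(\beta) = k$. So on this interval the states have a constant algebra and a constant ordinal $\nu_k$, and $S_\delta$ is the intersection of the earlier $S_\beta$. As $\delta$ is a limit and $\delta \le \gamma_k+k+1$, we have $\delta \le \gamma_k \le \nu_k$. Lemma~\ref{lem:limit}, applied to this interval, gives $N(s_\delta) = \bigcap_{\beta<\delta} N(s_\beta)$.

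For $\beta>0$ we have $S_\beta \subseteq S_0'$, so Lemma~\ref{lem:define} shows that the proper initial segments of the sequence are definable in $N$. Lemma~\ref{slem:nodes}(2) gives $S_\beta \ne S_{\beta+1}$, so the sequence is strictly decreasing by Lemma~\ref{lem:recompute}(4).
\end{proof}

It remains to compute $\Mrm^\gamma$. Each $N(s_\beta)$ includes $W_{k(\beta)}$, so $\bigcap_n W_n \subseteq \Mrm^\gamma$. Conversely, let $x \in \Mrm^\gamma$. The $\nu_k$ are cofinal in the ordinals, so for all large enough $k$ we have $x \in \Vrm[c][G_{R \cap \nu_k}]$. By Lemma~\ref{lem:recompute}(2) we also have
\[
x \in N(s_{\sigma_k}) \subseteq W_k[G_{R \setminus \nu_k}].
\]
Fact~\ref{fact:mg}, applied to a set-sized piece of $G_{R \setminus \nu_k}$, gives $x \in W_k$. So $x \in \bigcap_n W_n$.
\end{proof}

The three parts of Main Theorem~\ref{main:examples} now need only set forcing.

\begin{proof}[Proof of Main Theorem~\ref{main:examples}]
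For the first two parts, let $\bar c = \seq{c_i : i<\omega}$ be generic over $W$ for $\Add(\omega,\omega)$. Given any $T \subseteq \omega$, put
\[
W_n = W[\seq{c_i : i \in T \text{ or } i \ge n}] \qquad\text{and}\qquad W^T = \bigcap_n W_n.
\]
The index sets are cofinite and so belong to $W$. Thus $W$ is a common ground of the $W_n$, and $c_i \in W^T$ just in case $i \in T$.

(1) Let $T$ code a well-order of $\omega$ of type $\Ord^W$. Theorem~\ref{thm:realize} gives $N \supseteq W[\bar c]$ with $\Mrm^\gamma = W^T$. If $\Mrm^\gamma$ were definable in $N$ then $T = \{i : c_i \in \Mrm^\gamma\}$ would be in $N$. Then $N$ would contain its own height, which is absurd.

(2) Let $T$ be Cohen generic over $W[\bar c]$, and apply Theorem~\ref{thm:realize} to $W[\bar c][T] \supseteq W_0 \supseteq W_1 \supseteq \cdots$. The class $\Mrm^\gamma = W^T$ is definable in $W[\bar c][T]$ from $\bar c$, $T$, and the ground $W$. So it is definable in $N$. If it satisfied Powerset then $X = \powerset(\omega) \cap W^T$ would be an element of $W^T \subseteq W[\bar c]$. But then $T = \{i : c_i \in X\} \in W[\bar c]$, contrary to genericity.

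(3) The axiom $\SVC$ provides a set $X \in W$ so that every nonempty set in $W$ is a surjective image of $X \times \eta$ for some ordinal $\eta$. Let $f : \omega \to X$ be generic over $W$ for the poset of finite partial functions. If $a \in W$ is an infinite subset of $\omega$ then $f \rest a$ is onto $X$. So every set of $W$ can be well-ordered in $W[f \rest a]$, which is therefore a model of $\ZFC$. It is a ground of $W[f]$. If $a$ and $b$ are disjoint then $W[f \rest a] \cap W[f \rest b] = W$, by Fact~\ref{fact:mg}.

Taking $a$ and $b$ to be the even and the odd numbers shows that $W$ is the intersection of two grounds of $W[f]$. So $W$ is definable in $W[f]$. By Usuba's theorem those two grounds have a common ground $\Vrm \subseteq W$ (compare \cite{usuba-sym}). By Fact~\ref{fact:im}, $\Vrm$ is a ground of $W[f \rest a]$ for every infinite $a \in W$.

Let $\seq{x_n : n<\omega}$ enumerate $W[f]$. Choose infinite sets $\omega = a_0 \supseteq a_1 \supseteq \cdots$ in $W$ as follows. Split $a_n$ into two infinite pieces in $W$. If $x_n \notin W$ then at least one of the two corresponding extensions omits $x_n$, and we let $a_{n+1}$ be such a piece. If $x_n \in W$ take either piece. Then $\bigcap_n W[f \rest a_n] = W$. Theorem~\ref{thm:realize} gives $N$ in which $\Mrm^\gamma = W$ and in which $W[f]$, hence $W$, is definable.
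\end{proof}

In particular, nothing beyond $\ZF$ constrains a bounded part of a limit inner mantle.

\begin{corollary} \label{cor:local}
Let $W$ be any countable transitive model of $\ZF$, let $\eta \in W$ be an ordinal, and let $\gamma \le \Ord^W$ be a limit. There is a transitive model of $\ZFC$, well behaved below $\gamma$, in which $\Mrm^\gamma$ is a definable inner model of $\ZF$ with the same sets of rank less than $\eta$ as $W$.
\end{corollary}

\begin{proof}
Apply Main Theorem~\ref{main:examples}(3) to $\Lrm(\Vrm_\eta)$ as computed in $W$. This model satisfies $\SVC$, as witnessed by the set of finite sequences from $\Vrm_\eta$.
\end{proof}

Because $N$ can be made to agree with $W_0$ up to any rank, definability can first fail at, for instance, $\omega_1^N$. That ordinal has countable cofinality as seen from outside, and this cannot be avoided. So the countability hypothesis cannot simply be dropped from Main Theorem~\ref{main:examples}(1).

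\begin{proposition}
Suppose a transitive set $N \models \ZFC$ is well behaved below $\gamma$, and $\gamma$ has uncountable cofinality in the ambient universe. Then $\seq{\Mrm^\alpha : \alpha<\gamma}$ and $\Mrm^\gamma$ are definable in $N$.
\end{proposition}

\begin{proof}
By the cofinality assumption there is one $n$ so that $\seq{\Mrm^\alpha : \alpha \le \beta}$ is $\Sigma_n$-definable for cofinally many $\beta<\gamma$. Using the $\Sigma_n$ truth predicate, $N$ can express that a given $\Sigma_n$ formula and parameter define a sequence of length $\beta+1$ which obeys the recursion for the inner mantles. By induction, any such sequence with $\beta<\gamma$ is the true one. The union of these sequences is the desired definable class.
\end{proof}

\section{Future work}

Main Theorem~\ref{main:examples}(3) does not extend to all models of $\ZF$. In Gitik's model \cite{gitik} every limit ordinal has cofinality $\omega$, so it is included in no model of $\ZFC$ with the same ordinals. I have not determined whether the lack of such an outer model is the only obstacle.

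\begin{question}
Suppose $W \models \ZF$ is a definable inner model of a countable transitive model of $\ZFC$. Must $W$ be the $\omega$-th inner mantle of some model of $\ZFC$?
\end{question}

It is also open how much freedom remains when the entire sequence is definable. If a descending $\omega$-sequence of complete subalgebras belongs to the ground model, then the intersection of the corresponding extensions satisfies $\DC$. This is due to Larson and Zapletal; see \cite[Theorem 4.2.9 and its online update]{lz} and \cite[Section 3]{shani}. So the chains used in Theorem~\ref{thm:trace} give no counterexample to the following.

\begin{question}
If $\seq{\Mrm^n : n<\omega}$ is definable, must $\Mrm^\omega$ satisfy $\DC$?
\end{question}

\end{document}
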